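\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cayley}{\operatorname{Cay}}

\title[Unimodular covers of 3-dimensional IDP polytopes]{Unimodular covers of 3-dimensional IDP polytopes, parallelepipeds and Cayley sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of the theorems of Codenotti and Santos that, in dimension three, unimodular covers exist for lattice parallelepipeds and for Cayley sums of a polygon and one of its weak Minkowski summands. The first proof shows more: a lattice $3$-polytope has a unimodular cover if and only if it has the integer decomposition property.
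\end{abstract}

\maketitle

\section{Introduction}

A lattice $d$-simplex in $\R^d$ is \emph{unimodular} if the edge vectors at one of its vertices are a basis of $\Z^d$. A lattice polytope $P$ has a \emph{unimodular cover} if it is a union of such simplices. In that case $P$ has the \emph{integer decomposition property} (it ``is IDP''): for all $k\ge 1$, the lattice points of $kP$ are the sums of $k$ lattice points of $P$. Bruns and Gubeladze~\cite{BG} showed that the converse fails in dimension five.

Codenotti and Santos~\cite{CS} constructed unimodular covers for two families of $3$-polytopes that were known to be IDP. The purpose of this note is to simplify the proofs of both results. The first one is:

\begin{theorem}[{\cite[Thm.~1.2]{CS}}]
\label{thm:para}
Lattice parallelepipeds of dimension three have unimodular covers.
\end{theorem}

The proof in~\cite{CS} circumscribes an auxiliary parallelepiped to each non-unimodular empty tetrahedron. It finds a lattice point in each of the four resulting corners using White's classification of empty tetrahedra~\cite{White}, and then shows that one corner stays inside the given polytope. Our proof, in Section~\ref{sec:para}, needs neither the classification nor the auxiliary parallelepiped. All it uses about a parallelepiped $P$ is that $2P$ is tiled by eight translates of $P$, which gives condition (c) below.

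\begin{theorem}
\label{thm:idp}
For a $3$-dimensional lattice polytope $P\subset\R^3$ the following are equivalent:
\begin{enumerate}
\item[(a)] $P$ has a unimodular cover.
\item[(b)] $P$ is IDP.
\item[(c)] Each lattice point of $2P$ is a sum of two lattice points of $P$.
\end{enumerate}
\end{theorem}

The equivalence of (b) and (c) is classical~\cite{EW,BGT}. Whether (b) implies (a) in dimension three is discussed as an open problem in~\cite{BGM,Gubeladze}, and to our knowledge it had not been settled. Apart from~\cite{CS}, the closest results are those of Gubeladze~\cite{Gubeladze}. He proved that unimodular simplices cover a neighborhood of the boundary in any very ample $3$-polytope, and that the convex hull of the lattice points in a $3$-dimensional ellipsoid has a unimodular cover.

Theorem~\ref{thm:idp} turns every IDP result in dimension three into a covering result. For example, $kP$ is IDP for every lattice $3$-polytope $P$ and integer $k\ge2$~\cite{EW,BGT}, so we recover the theorem of Kantor and Sarkaria~\cite{KS} that these dilations have unimodular covers. Smooth $3$-polytopes (those whose primitive edge vectors at each vertex form a lattice basis) are IDP too. This is due to Beck et al.~\cite{Beck} in the centrally symmetric case. The general case is proved in a recent preprint of Curtis and Liu~\cite{CL}, who shorten an AI-generated proof communicated by Micha{\l}ek. From their result we get:

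\begin{corollary}
\label{coro:smooth}
All smooth lattice $3$-polytopes have unimodular covers.
\qed
\end{corollary}

This was known for centrally symmetric polytopes and for prismatoids~\cite[Cors.~1.3 and~1.7]{CS}. Nothing else in this note depends on~\cite{CL}.

\medskip
The second family in~\cite{CS} consists of \emph{Cayley sums}
\[
\cayley(P,Q):=\conv\bigl((P\times\{0\})\cup(Q\times\{1\})\bigr)\subset\R^3
\]
of lattice polytopes $P,Q\subset\R^2$. One calls $P$ a \emph{weak Minkowski summand} of $Q$ if its normal fan is refined by that of $Q$. Here $P$ may be a point or a segment.

\begin{theorem}[{\cite[Thm.~1.6]{CS}}]
\label{thm:cayley}
If a lattice polytope $P$ is a weak Minkowski summand of a lattice polygon $Q$, then $\cayley(P,Q)$ has a unimodular cover.
\end{theorem}

Under this hypothesis Haase, Nill, Paffenholz and Santos~\cite{HNPS}, extending work of Fakhruddin, proved that $(P+Q)\cap\Z^2=(P\cap\Z^2)+(Q\cap\Z^2)$. Since polygons are IDP, this is condition (c) for $\cayley(P,Q)$, so Theorem~\ref{thm:cayley} could be read off from Theorem~\ref{thm:idp}. That would leave part of the work inside a citation, and in Sections~\ref{sec:cayley} and~\ref{sec:lemma} we give a direct proof instead, which in turn reproves the result of~\cite{HNPS}. As in~\cite{CS}, the key is a lemma about two strips in the plane. Its original proof is a chain of four claims on the widths and slopes of boundary segments. We name four lattice points and use separating lines to show that one of them does the job.

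\medskip
Our arguments are specific to dimension three, and they leave open:

\begin{question}[see~\cite{BGM} and {\cite[Question~1.5]{CS}}]
Is there an IDP $4$-polytope, or a lattice parallelotope of any dimension, with no unimodular cover?
\end{question}

\section{Parallelepipeds and IDP polytopes}
\label{sec:para}

We identify $\R^3$ with the hyperplane $\R^3\times\{1\}\subset\R^4$, and call the last entry of a vector of $\R^4$ its \emph{height}. The vertices $p_1,\dots,p_4$ of a lattice tetrahedron $T$ are then a linear basis, so that each $y\in\R^4$ is written uniquely as
\[
y=\lambda_1(y)\,p_1+\dots+\lambda_4(y)\,p_4 .
\]
In this section the \emph{coordinates} of $y$ always mean the numbers $\lambda_i(y)$. They add up to the height of $y$, and at height one they are the barycentric coordinates. The tetrahedron $T$ is unimodular exactly when all points of $\Z^4$ have integer coordinates. It is \emph{empty} if its vertices are its only lattice points.

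\begin{definition}
A lattice point $z$ of height one \emph{reduces} $T$ if $\lambda_i(z)<1$ for all $i$.
\end{definition}

The first lemma is the descent on volume of~\cite[Cors.~2.4 and~3.3]{CS}, with the usual pivoting step in place of their flips.

\begin{lemma}
\label{lemma:descent}
Let $P$ be a lattice $3$-polytope. If each non-unimodular empty tetrahedron in $P$ is reduced by some lattice point of $P$, then $P$ has a unimodular cover.
\end{lemma}

\begin{proof}
Given $x\in P$, let $T$ be a lattice tetrahedron of least volume with $x\in T\subset P$. Suppose that $T$ is not unimodular. Then a lattice point $z\in P$ reduces it: if $T$ is empty this is the hypothesis, and otherwise any lattice point of $T$ that is not a vertex will do. Among the indices with $\lambda_j(z)>0$, choose $j$ minimizing $t:=\lambda_j(x)/\lambda_j(z)$. Then
\[
x=tz+\sum_{i\ne j}\bigl(\lambda_i(x)-t\lambda_i(z)\bigr)p_i
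\]
is a convex combination. So replacing $p_j$ with $z$ gives a lattice tetrahedron in $P$ that contains $x$ and has volume $\lambda_j(z)\vol(T)<\vol(T)$, a contradiction.
\end{proof}

About empty tetrahedra we only need the following well-known observation, which is the usual starting point of their classification (see, e.g.,~\cite{White,MS}).

\begin{lemma}
\label{lemma:empty}
Let $T$ be empty and let $y\in\Z^4$ have a non-integer coordinate. Then none of the four coordinates of $y$ is an integer, and their fractional parts add up to $2$.
\end{lemma}

\begin{proof}
Adding integer multiples of the $p_i$, move the coordinates of $y$ into $[0,1]$. The height of $y$ is now $1$, $2$ or $3$. If it were $1$ or $3$, then $y$ or $p_1+\dots+p_4-y$, respectively, would be a lattice point of $T$ other than a vertex. So it is $2$. An integer coordinate could have been moved either to $0$ or to $1$, and these two choices cannot both give height $2$.
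\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:idp}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. Assume (c), and let $T\subset P$ be a non-unimodular empty tetrahedron. By Lemma~\ref{lemma:descent} it is enough to find a lattice point of $P$ that reduces $T$.

By Lemma~\ref{lemma:empty} there is a $w\in\Z^4$ of height two with all coordinates in $(0,1)$. It lies in $2T\subset 2P$, so $w=u+v$ for two lattice points $u,v\in P$. Choose the labels so that $\lambda_4(u)$ is the smallest of the eight coordinates of $u$ and $v$. Then $\lambda_4(u)\le0$, since $u$ is not interior to $T$, and
\begin{equation}
\label{eq:key}
\lambda_i(u)+\lambda_4(u)\le\lambda_i(u)+\lambda_i(v)=\lambda_i(w)<1
\qquad\text{for } i=1,2,3.
\end{equation}

The group $\lambda_4(\Z^4)\subset\Q$ is finitely generated and contains $1$ and $\lambda_4(w)$, so it equals $\frac1n\Z$ for an integer $n\ge2$. Take $z\in\Z^4$ with $\lambda_4(z)=-1/n$, and add integer multiples of $p_1,p_2,p_3$ to it so that its other three coordinates lie in $[0,1)$. By Lemma~\ref{lemma:empty} these three are non-zero and $z+p_4$ has height two. Thus $z$ has height one and reduces $T$. The same lemma shows that all coordinates of $nz$ are integers, because the fourth one is. Hence
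\begin{equation}
\label{eq:z}
\lambda_i(z)\ge 1/n \qquad\text{for } i=1,2,3.
\end{equation}

It remains to see that $z\in P$. Write $\lambda_4(u)=-m/n$, with $m\in\Z_{\ge0}$. The fourth coordinate of $mz-u$ is zero so, again by Lemma~\ref{lemma:empty},
\[
mz=u+c_1p_1+c_2p_2+c_3p_3\qquad\text{with } c_1,c_2,c_3\in\Z.
\]
From~\eqref{eq:z} and~\eqref{eq:key} we get
\[
c_i=m\lambda_i(z)-\lambda_i(u)\ \ge\ -\lambda_4(u)-\lambda_i(u)\ >\ -1,
\]
that is, $c_i\ge0$. Comparing heights gives $m=1+c_1+c_2+c_3$. Therefore $z$ is a convex combination of the points $u,p_1,p_2,p_3$ of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:para}]
We check condition (c), working in $\R^3$. After a lattice translation, $P=[0,a_1]+[0,a_2]+[0,a_3]$ with $a_i\in\Z^3$. A lattice point of $2P$ has the form $w=\sum t_ia_i$ with $t_i\in[0,2]$, and then both $v:=\sum_{i:\,t_i>1}a_i$ and $w-v$ are lattice points of $P$.
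\end{proof}

For comparison, our point $z$ lies in one of the four corners considered in~\cite[Sect.~2]{CS}. There a whole corner is shown to be in $P$, which relies on $P$ having only three pairs of facets. Asking this of the single point $z$ is what makes (c) sufficient.

\section{Cayley sums}
\label{sec:cayley}

For a segment $p=[p_1,p_2]$ we put $\vec p:=p_2-p_1$. A lattice segment is \emph{primitive} if its endpoints are its only lattice points. Two non-parallel segments $p,q\subset\R^2$ define the open strip
\[
S(p,q):=\{p_1+s\vec p+t\vec q \;:\; 0<s<1,\ t\in\R\}.
\]
The next statement is~\cite[Lemma~3.2]{CS}. We prove it from scratch in Section~\ref{sec:lemma}.

\begin{lemma}
\label{lemma:strips}
Let $P$ and $Q$ be as in Theorem~\ref{thm:cayley}, and let $p\subset P$ and $q\subset Q$ be primitive segments with $n:=|\det(\vec p,\vec q\,)|\ge2$. Then there is a lattice point in $P\cap S(p,q)$ or in $Q\cap S(q,p)$.
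\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
We apply Lemma~\ref{lemma:descent}. Let $T\subset\cayley(P,Q)$ be a non-unimodular empty tetrahedron. Empty triangles are unimodular, so $T$ cannot have three vertices at the same level. Hence $T=\cayley(p,q)$ for primitive segments $p\subset P$ and $q\subset Q$, and its normalized volume is $n=|\det(\vec p,\vec q\,)|\ge2$.

The two outcomes of Lemma~\ref{lemma:strips} are handled in the same way, so say that $P\cap S(p,q)$ contains a lattice point $z=p_1+s\vec p+t\vec q$. Choose it with $|t|$ minimal. We have $t\ne0$ because $p$ is primitive, and the triangle $\conv(p_1,p_2,z)$ is empty by minimality. Its normalized area $n|t|$ is therefore $1$. The barycentric coordinates of $(z,0)$ with respect to $T$ are $(1-s,\,s,\,-t,\,t)$, with $0<s<1$ and $|t|=1/n$. So $(z,0)$ reduces $T$.
\end{proof}

\section{Proof of Lemma~\ref{lemma:strips}}
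\label{sec:lemma}

We keep two ingredients of the original proof~\cite[Sect.~4]{CS}: the unimodular parallelogram with diagonal $q$, and the passage from edges of $P$ to edges of $Q$, which is also used in~\cite{HNPS}. The argument becomes short once that parallelogram is taken as the unit square.

Choose a basis of $\Z^2$ in which $\vec q=(1,-1)$, and orient $p$ so that $\vec p=(k,l)$ has $k+l=n$. The lattice automorphism $(x,y)\mapsto(2x+y,-x)$ fixes $\vec q$ and sends $(k,l)$ to $(k+n,l-n)$, so we may assume $0\le k<n$. Since $(0,n)$ is not primitive, both $k$ and $l$ are positive. After translating $P$ and $Q$ separately by lattice vectors, we have
\begin{align*}
p&=[(0,0),(k,l)], & S(p,q)&=\{0<x+y<k+l\},\\
q&=[(0,1),(1,0)], & S(q,p)&=\{-k<lx-ky<l\}.
\end{align*}
The first strip contains $(0,l)$ and $(k,0)$, and the second contains $(0,0)$ and $(1,1)$.

\begin{proof}[Proof of Lemma~\ref{lemma:strips}]
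If the lemma fails, then
\[
(0,l),\,(k,0)\notin P\qquad\text{and}\qquad(0,0),\,(1,1)\notin Q.
\]

The support function of $P$ is linear on each normal cone of $Q$, so $P$ is an intersection of half-planes whose outer normals are outer normals of edges of $Q$. One of these half-planes misses $(0,l)$. As it contains $(0,0)$ and $(k,l)$, its outer normal has signs $(-,+)$. Likewise, one that misses $(k,0)$ has an outer normal with signs $(+,-)$. Thus $Q$ has an edge of each of these two kinds. Both have positive slope.

Next, separate $(0,0)$ and $(1,1)$ from $Q$: there are linear functionals $f$ and $g$ with $f>0$ and $g<g(1,1)$ on $Q$. Evaluating at the endpoints of $q$ shows that their coefficients are positive, so we can scale them to
\[
f=x+\alpha y,\qquad g=x+\beta y,\qquad \alpha,\beta>0.
\]

Let $[a,b]$ be an edge of $Q$ of positive slope, with lower endpoint $a=(a_1,a_2)$. Both entries of $b-a$ are positive integers, so $g(a)+g(1,1)\le g(b)<g(1,1)$. Hence
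\[
g(a)<0<f(a).
\]
It follows that $a$ has one negative and one positive entry, and that $(\alpha-\beta)a_2>0$.

If the outer normal $h$ of this edge has signs $(-,+)$, then $h\cdot a\ge h\cdot(0,1)>0$. This forces $a_1<0<a_2$, and so $\alpha>\beta$. If $h$ has signs $(+,-)$, then $h\cdot a\ge h\cdot(1,0)>0$. This forces $a_2<0<a_1$, and so $\alpha<\beta$. Since $Q$ has edges of both kinds, we have a contradiction.
\end{proof}

\end{document}
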